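\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\cB}{\overline B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inner}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}

\title[A Sard theorem for topological bifurcations]{A Sard theorem for topological bifurcations\\ of minimal invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37G35, 37H20, 37C20 (primary), 58K05, 28A78 (secondary)}

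\begin{document}

\begin{abstract}
We study how often the minimal invariant sets of a map with bounded additive noise change their topology. For every dissipative $C^{1,1}$ map in dimension at most three, the noise amplitudes at which this happens form a closed null set. In every higher dimension, a smooth diffeomorphism can bifurcate at all amplitudes of an interval, although its minimal invariant sets jump only countably often. For diffeomorphisms in any dimension, we show that these sets are generically Lipschitz domains, and that topological stability is open and dense in the $C^2$ topology.
\end{abstract}

\maketitle

\section{Introduction}

When a map is iterated in the presence of bounded noise, the possible futures of a state form a set. The long-term behaviour is confined to finitely many compact regions, and it is a basic problem to decide when the shape of these regions survives a perturbation.

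We consider the random difference equation $x_{k+1}=f(x_k)+\xi_k$ with $|\xi_k|\le\eps$, where $f:\R^d\to\R^d$ is continuous and \emph{dissipative}, i.e.\ $\limsup_{|x|\to\infty}|f(x)|/|x|<1$. The pair $\theta=(f,\eps)$, $\eps>0$, is called a \emph{system}. It defines the set-valued mapping
\[
 F_\theta(A):=\{y\in\R^d:\dist(y,f(A))\le\eps\}\quad\text{for compact }A\subset\R^d .
\]
A nonempty compact set $M$ is \emph{minimal invariant} if $F_\theta(M)=M$ and no smaller nonempty compact set has this property. For noise with positive density, these sets are the supports of the ergodic stationary measures \cite{ZH}. Their union is denoted by $\cM_\theta$. Two systems are $C^r$-close if their amplitudes are close and their maps are uniformly $C^r$-close on $\R^d$. The first part of the following definition is due to Lamb, Rasmussen and Rodrigues \cite{LRR}.

\begin{definition}[Topological bifurcation and stability]
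A continuous family of systems $(\theta_\lambda)$ has a \emph{topological bifurcation} at $\lambda_*$ unless there are homeomorphisms $h_\lambda$ of $\R^d$, defined and continuous for $\lambda$ near $\lambda_*$, with $h_\lambda(\cM_{\theta_\lambda})=\cM_{\theta_{\lambda_*}}$. A $C^1$ system $\theta$ is \emph{topologically stable} if the family of all $C^1$ systems, with the $C^1$ topology, has no topological bifurcation at $\theta$.
\end{definition}

Homeomorphisms carry the compact-open topology. Note that the set of bifurcation parameters of any family is closed.

The main theorem of \cite{LRR} states that at a topological bifurcation, a minimal invariant set explodes or disappears. Its technical form \cite[Theorem~5.1]{LRR} classifies the discontinuities of these sets in the Hausdorff metric. However, the topology can also change during a continuous motion, when parts of the boundary meet head-on. For additive noise, our first result shows that nothing else has been left out. The two notions in it are defined in Section~\ref{sec_boundary}.

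\begin{theorem}\label{theo_A}
If a $C^1$ system is not topologically stable, then one of its minimal invariant sets contains
\begin{itemize}
\item[(i)] a non-contracting boundary orbit, or
\item[(ii)] a critical point.
\end{itemize}
The absence of both is a $C^1$-open condition. It implies that the minimal invariant sets are exponentially attracting Lipschitz domains.
\end{theorem}

Explosions and disappearances are possible only in case (i). Our main result determines the dimensions in which bifurcations are exceptional for \emph{every} map. We write $\cH^s$ for Hausdorff measure.

\begin{theorem}\label{theo_B}
\begin{itemize}
\item[(i)] Let $d\le3$, and let $f$ be dissipative with locally Lipschitz derivative. Then, for all $\eps$ outside a closed subset of $(0,\infty)$ of zero $\cH^{(d+1)/4}$-measure, the system $(f,\eps)$ is topologically stable and its minimal invariant sets are exponentially attracting Lipschitz domains. In particular, this holds for an open and dense set of amplitudes of full Lebesgue measure.
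\item[(ii)] For every $d\ge4$, there are a dissipative $C^\infty$ diffeomorphism $f$ and an open interval $I$ such that $\eps\mapsto(f,\eps)$ has a topological bifurcation at every point of $I$. For each $\eps\in I$, the complement of one minimal invariant set has infinitely many components.
\item[(iii)] For $d=3$, there are dissipative $C^\infty$ diffeomorphisms whose set of bifurcation amplitudes has Hausdorff dimension arbitrarily close to $1$.
\end{itemize}
\end{theorem}

Part (i) needs no invertibility, hyperbolicity or genericity of $f$. The set $\cM_{(f,\eps)}$ is Hausdorff continuous in $\eps$ outside a countable set (Section~\ref{sec_minimal}). Thus (ii) and (iii) also show that \cite[Theorem~1.2]{LRR} does not hold literally: in these examples, all but countably many bifurcations are neither explosions nor disappearances. If the map may be perturbed, we obtain results in every dimension.

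\begin{theorem}\label{theo_C}
Let $d\ge1$ and $2\le r\le\infty$. Consider the systems given by dissipative $C^r$ diffeomorphisms, with the $C^r$ topology.
\begin{itemize}
\item[(i)] On an open and dense set, the minimal invariant sets are Lipschitz domains, and $\cM_\theta$ is locally constant up to homeomorphisms of $\R^d$. A continuous family in this set has a topological bifurcation at $\lambda_*$ if and only if $\lambda\mapsto\cM_{\theta_\lambda}$ is Hausdorff continuous on no neighbourhood of $\lambda_*$.
\item[(ii)] If $d\le3$ or $r=2$, then topological stability is open and dense.
\end{itemize}
\end{theorem}

We have not been able to prove (ii) when $d\ge4$ and $r\ge3$. We also do not claim that the exponent in Theorem~\ref{theo_B}(i) is optimal for $d\le2$.

Earlier work on bounded noise mostly concerns Hausdorff continuity or smooth boundaries. Zmarrou and Homburg \cite{ZH} proved that stationary densities and their supports vary continuously at generic random diffeomorphisms, and analysed bifurcations in dimension one; see also \cite{KMR} and, for random differential equations on surfaces, \cite{HY}. The closest stability theorem is due to Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev \cite{KLRTTT}. They introduced the \emph{boundary map}, of which our boundary orbits are backward orbits, and proved that a $C^2$ boundary persists when it is normally hyperbolic. Boundaries with corners are common \cite{LRTey,LRTim}, and our results include them.

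For the $\eps$-neighbourhoods of a \emph{fixed} compact set, Ferry \cite{Ferry} proved that the boundary is a manifold for almost all $\eps$ if $d\le3$, and that this fails for $d=4$. Fu \cite{Fu} sharpened the positive part. In our problem, the set $f(\cM_\theta)$ itself depends on $\eps$, possibly discontinuously, and the non-contracting orbits have no static counterpart. We use Ferry's inequality for critical values, a density argument of Bates \cite{Bates}, and the deformation argument of Grove and Shiohama \cite{GS}. Our examples realise the mechanism of Whitney \cite{Whitney} and Ferry by smooth dynamics. The dimension count in Section~\ref{sec_generic} is of the type used in \cite{SYC}; generic distance functions to submanifolds are treated in \cite{ACD}.

\section{Minimal invariant sets}\label{sec_minimal}

We write $B_r$ and $\cB_r$ for open and closed $r$-neighbourhoods, and $F$ for $F_\theta$ when $\theta$ is clear. A set $A$ is \emph{forward invariant} if $F(A)\subset A$. By dissipativity, all large balls are forward invariant and contain all compact invariant sets, locally uniformly in $\theta$.

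Every nonempty compact forward invariant set contains a minimal invariant set \cite[Section~3]{LRR}. Hence a minimal invariant set lies in each closed forward invariant set that it meets. Distinct minimal invariant sets are disjoint unions of closed $\eps$-balls, so there are finitely many.

Fix $f$. For $q\in\R^d$ and $\eta>0$, let $R_\eta(q)$ be the smallest closed set that contains $\cB_\eta(f(q))$ and is forward invariant for $(f,\eta)$. It is compact and increases with $\eta$. It equals $F_{(f,\eta)}(\{q\}\cup R_\eta(q))$, so it is a union of closed $\eta$-balls. If $M$ is minimal invariant for $(f,\eps)$, then $M=R_\eps(q)$ for every $q\in M$, and $q$ can be chosen rational. The set $M^\delta:=R_{\eps+\delta}(q)$, $\delta>0$, is the smallest closed set containing $M$ that is forward invariant for $(f,\eps+\delta)$. It contains $\cB_\delta(M)$.

\begin{definition}[Robustness]
A minimal invariant set $M$ is \emph{robust} if $M^\delta\to M$ in the Hausdorff metric as $\delta\downarrow0$. A system is robust if all its minimal invariant sets are.
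\end{definition}

The functions $\eta\mapsto\dist(p,R_\eta(q))$, with $p,q\in\mathbb Q^d$, are monotone. Outside a countable set they are all continuous, so \emph{$(f,\eps)$ is robust for all but countably many $\eps$}. The next lemma is a version of results in \cite{LRR,ZH}.

\begin{lemma}\label{lem_cont}
Let $\theta$ be robust, with minimal invariant sets $M_1,\dots,M_l$. Then every system $\theta'$ that is $C^0$-close to $\theta$ has exactly $l$ minimal invariant sets, and they converge to $M_1,\dots,M_l$ as $\theta'\to\theta$.
\end{lemma}

\begin{proof}
For small $\delta$, the sets $M_i^\delta$ are disjoint. They are forward invariant for $\theta'$ near $\theta$, so each contains a minimal invariant set of $\theta'$.

Let $\theta_j\to\theta$, and let $L_j$ be minimal invariant for $\theta_j$, with $L_j\to L$. Then $F_\theta(L)=L$, so $L$ contains some $M_i$. For large $j$, the set $L_j$ meets $M_i^\delta$ and therefore lies in it. As $\delta$ is arbitrary, $L=M_i$. Finally, if $x\in M_i$, then $f(x)\in L_j$ for large $j$. Thus two distinct minimal invariant sets cannot both be close to $M_i$.
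\end{proof}

\section{Boundary orbits and critical points}\label{sec_boundary}

For a system $\theta=(f,\eps)$, put
\[
 \varrho_\theta(y):=\dist(y,f(\cM_\theta))-\eps,\qquad \Sigma_\theta:=\{\varrho_\theta=0\},\qquad O_\theta:=\{\varrho_\theta<0\}.
\]
Then $\cM_\theta=O_\theta\cup\Sigma_\theta$ and $\partial\cM_\theta\subset\Sigma_\theta$. If $\theta$ is robust, then $\varrho_{\theta'}\to\varrho_\theta$ uniformly as $\theta'\to\theta$. In particular, each compact subset of $O_\theta$ lies in $O_{\theta'}$ for $\theta'$ near $\theta$.

A \emph{predecessor} of $y\in\Sigma_\theta$ is a point $x\in\cM_\theta$ with $|y-f(x)|=\eps$. It lies in the same minimal invariant set as $y$. The corresponding unit vectors $(y-f(x))/\eps$ form the compact set $\cN(y)$ of \emph{normals} at $y$.

\begin{definition}
A point $y\in\Sigma_\theta$ is \emph{critical} if $0$ lies in the convex hull of $\cN(y)$. A \emph{boundary orbit} is a sequence $(x_k)_{k\ge0}$ in $\Sigma_\theta$ in which $x_{k+1}$ is a predecessor of $x_k$. For $f$ of class $C^1$, put
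\[
 n_k:=\frac{x_k-f(x_{k+1})}{\eps},\qquad a_k:=|Df(x_{k+1})^Tn_k|,\qquad w_k:=a_0\cdots a_{k-1},\quad w_0:=1 .
\]
The boundary orbit is \emph{non-contracting} if $w_k\ge1$ for all $k$.
\end{definition}

\begin{lemma}\label{lem_lagrange}
Suppose that a $C^1$ function $\varphi$ attains its minimum over $\cM_\theta$ at $x$, and that $\nabla\varphi(x)\ne0$. Then $x\in\partial\cM_\theta$ and $\cN(x)=\{-\nabla\varphi(x)/|\nabla\varphi(x)|\}$.
\end{lemma}

\begin{proof}
The point $x$ is not interior. If $n\in\cN(x)$, then $x$ minimises $\varphi$ over the ball $\cB_\eps(x-\eps n)\subset\cM_\theta$, so $-\nabla\varphi(x)$ is a positive multiple of $n$.
\end{proof}

Taking $\varphi=|x_k-f(\cdot)|^2$, we see that along a boundary orbit
\begin{equation}\label{eq_adjoint}
 Df(x_{k+1})^Tn_k=a_kn_{k+1},\qquad\text{and}\qquad x_{k+1}\in\partial\cM_\theta\ \text{ if }a_k>0 .
\end{equation}

\begin{lemma}\label{lem_closed}
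Let $\theta_j\to\theta$ in $C^0$ and $\cM_{\theta_j}\to\cM_\theta$. Then limits of critical points of $\theta_j$ are critical points of $\theta$, and limits of their predecessors are predecessors. If $\theta_j\to\theta$ in $C^1$ and each $\theta_j$ has a non-contracting boundary orbit, then so does $\theta$.
\end{lemma}

\begin{proof}
We have $\varrho_{\theta_j}\to\varrho_\theta$ uniformly, so the defining relations pass to the limit. For critical points, $d+1$ normals suffice by Carath\'eodory's theorem. For orbits, take a diagonal subsequence.
\end{proof}

\section{A criterion for topological stability}

We treat the two alternatives of Theorem~\ref{theo_A} separately.

\begin{proposition}\label{prop_attr}
Let $f$ be $C^1$, and let $M$ be a minimal invariant set without non-contracting boundary orbits. Then there is $N$ such that $F^N(\cB_r(M))\subset\cB_{3r/4}(M)$ for all small $r$, and $M$ is robust.
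\end{proposition}

\begin{proof}
Call $(x_0,\dots,x_N)\in M^{N+1}$ a \emph{chain} if $x_0\in\Sigma_\theta$ and $x_k\in F(x_{k+1})$ for $k<N$. Put $p_0:=(x_0-f(x_1))/\eps$ and $p_k:=Df(x_k)^Tp_{k-1}$. By Lemma~\ref{lem_lagrange}, as long as $p_k\neq0$, the chain follows a boundary orbit and $|p_k|=w_k$.

By compactness and a diagonal argument, there are $N_0$ and $\gamma<1$ such that $\min_{1\le k\le N_0}|p_k|\le\gamma$ for each chain of length $N_0$. At a time $k$ with $|p_k|\le\gamma$, either $p_k=0$ or a new chain starts. Hence $|p_N|\le C\gamma^{\lfloor N/N_0\rfloor}$, and we fix $N$ such that $|p_N|\le1/2$ for all chains.

Suppose that the inclusion fails for a sequence $r\to0$. Then there are points $y_k\in F(y_{k+1})$, $k<N$, with $\dist(y_N,M)\le r$ and $\dist(y_0,M)>3r/4$. Choose $x_N\in M$ with $|y_N-x_N|\le r$, and apply the same noise to obtain $x_{N-1},\dots,x_0\in M$. Along a subsequence these points converge, and
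\[
 y_0-x_0=r\,Df(x_1)\cdots Df(x_N)v+o(r),\qquad |v|\le1 .
\]
The limit of $x_0$ is not interior to $M$, so the limit is a chain. With its vectors $p_k$,
\[
 |y_0-f(x_1)|\le\eps+r\,p_N\cdot v+o(r)\le\eps+r/2+o(r).
\]
Since $\cB_\eps(f(x_1))\subset M$, this is a contradiction.

For small $\delta=\delta(r)$, the $N$-th iterate of $F_{(f,\eps+\delta)}$ still maps $\cB_r(M)$ into itself. The union of $\cB_r(M)$ and its first $N-1$ iterates therefore contains $M^\delta$. This union tends to $M$ as $r,\delta\to0$.
\end{proof}

\begin{proposition}\label{prop_isotopy}
Let $\theta$ be robust and without critical points. Then there are a $C^0$-neighbourhood $\cU$ of $\theta$, an open set $W\supset\Sigma_\theta$, a compactly supported smooth vector field $X$ and $c>0$ such that the following holds for $\theta'=(g,\eta)\in\cU$.
\begin{itemize}
\item[(i)] $\Sigma_{\theta'}\subset W$, and $X(y)\cdot(y-z)\ge c$ whenever $y\in W$ and $z$ is a point of $g(\cM_{\theta'})$ nearest to $y$. In particular, $\theta'$ has no critical points.
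\item[(ii)] $\cM_{\theta'}$ is a Lipschitz domain with boundary $\Sigma_{\theta'}$.
\item[(iii)] There are homeomorphisms $h_{\theta'}$ of $\R^d$ with $h_{\theta'}(\cM_{\theta'})=\cM_\theta$. They vary continuously along every continuous family in $\cU$ along which $\cM_{\theta'}$ is Hausdorff continuous.
\end{itemize}
\end{proposition}

\begin{proof}
For each $y\in\Sigma_\theta$, some vector has positive scalar product with all of $\cN(y)$. By Lemma~\ref{lem_cont}, the same vector works for nearby points and systems. A partition of unity gives (i).

Consequently, in $W$ the Lipschitz function $\varrho_{\theta'}$ increases at a definite rate along the flow $\phi_s$ of $X$. It also does so, near any $y\in W$, in the constant direction $X(y)$. This gives (ii).

Choose $s_0>0$ with $\phi_s(\Sigma_\theta)\subset W$ for $|s|\le3s_0$. By monotonicity, $(y,s)\mapsto\phi_s(y)$ embeds $\Sigma_\theta\times[-s_0,s_0]$. By the intermediate value theorem, the image $V$ of $\Sigma_\theta\times(-s_0,s_0)$ is open. After shrinking $\cU$, the functions $\varrho_{\theta'}$ and $\varrho_\theta$ have the same nonzero sign outside $V$. So $s\mapsto\varrho_{\theta'}(\phi_s(y))$ has a unique zero $s(\theta',y)\in(-s_0,s_0)$. This zero is jointly continuous wherever $\varrho_{\theta'}(\cdot)$ is. Let $h_{\theta'}$ be the identity outside $V$. On each flow segment, let it be the homeomorphism with two affine pieces that fixes $\pm s_0$ and maps $s(\theta',y)$ to $0$.
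\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_A}]
Suppose that $\theta$ has neither non-contracting boundary orbits nor critical points. By Proposition~\ref{prop_attr}, it is robust. By Lemmas~\ref{lem_cont} and~\ref{lem_closed}, all systems in a $C^1$-neighbourhood satisfy the same assumption. They are thus all robust, and $\cM_{\theta'}$ is continuous on this neighbourhood. Now apply Proposition~\ref{prop_isotopy}.
\end{proof}

\section{Dependence on the noise amplitude}

In this section, $Df$ is locally Lipschitz. We fix a compact interval $J\subset(0,\infty)$ and a point $q$, and write $R_\eta=R_\eta(q)$. The positive constants $c$ and $C$ depend only on $f$, $J$ and $q$, and may change from line to line.

The idea is that at a non-contracting orbit, an increase $\delta$ of the amplitude raises a cap of height $\sqrt\delta$, whose volume is $\delta^{(d+1)/4}$. In dimension three this is a borderline estimate, and the following lemma provides the missing gain. Its proof follows \cite{Bates}.

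\begin{lemma}\label{lem_bates}
Let $Z\subset\R^m$, $m\ge1$, be bounded, and let $g:Z\to\R$ satisfy $|g(x)-g(x')|\le K|x-x'|^2$. Let $Z_*$ consist of the points of $Z$ that are Lebesgue density points of $\overline Z$. Then $Z\sm Z_*$ is null, and for $x\in Z_*$ and $x'\to x$,
\[
 \dist(x',Z)=o(|x'-x|),\qquad g(x')-g(x)=o(|x'-x|^2)\ \text{ if }x'\in Z .
\]
Moreover, $\cH^{m/2}(g(Z))=0$.
\end{lemma}

\begin{proof}
The first two claims follow from the density theorem. Fix $N$, and let $x'\in Z$ with $r=|x'-x|$ small. Divide the segment from $x$ to $x'$ into $N$ equal parts, and move each division point by at most $r/N$ into $Z$. This gives $|g(x')-g(x)|\le9Kr^2/N$, which proves the third claim.

The null set $Z\sm Z_*$ is covered by cubes with arbitrarily small total volume, so its image is $\cH^{m/2}$-null. For $\alpha>0$, the set $Z_*$ is the increasing union of the sets $Z_j$ of those $x\in Z_*$ with $|g(x')-g(x)|\le\alpha|x'-x|^2$ for all $x'\in Z\cap B_{1/j}(x)$. Covering $Z_j$ by a fine grid gives $\cH^{m/2}(g(Z_j))\le K'\alpha^{m/2}$, where $K'$ depends only on $m$ and the diameter of $Z$. Let $j\to\infty$ and then $\alpha\to0$.
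\end{proof}

\begin{lemma}\label{lem_push}
Let $\eps\in J$, and let $R_\eps$ be a minimal invariant set with a non-contracting boundary orbit $(x_k)$. Put $x=x_1$ and $n=n_1$. Then $x\in\partial R_\eps$, and the following holds for $\eta\in J$, $\eta>\eps$.
\begin{itemize}
\item[(i)] $\cB_{c\sqrt{\eta-\eps}}(x)\subset R_\eta$.
\item[(ii)] $x+v\notin R_\eps$ whenever $|v|\le1$ and $n\cdot v>C|v|^2$.
\item[(iii)] Suppose that $0<t\le c$ and that $R_\eta$ contains a point $x'$ with $|x'-x|\le2t$ and $n\cdot(x'-x)\ge t$. Then $\vol\big((R_\eta\sm R_\eps)\cap B_{\sqrt t}(x)\big)\ge c\,t^{(d+1)/2}$.
\item[(iv)] If $f$ is a diffeomorphism and $w_k\ge\gamma^k$ for all $k$ and some $\gamma>1$, then $R_\eps$ is not robust.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=\eta-\eps$. For $r,s\in[0,1]$ and $|v|\le s$, Taylor's formula and \eqref{eq_adjoint} give
\[
 |x_k+v-f(x_{k+1}+rn_{k+1})|\le\eps+s-a_kr+C(r^2+s^2).
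\]
Therefore
\begin{equation}\label{eq_step}
 \cB_r(x_{k+1})\subset R_\eta\ \text{ and }\ s\le a_kr+\delta-C(r^2+s^2)\quad\Longrightarrow\quad\cB_s(x_k)\subset R_\eta .
\end{equation}

(i) By monotonicity, we may assume that $\delta$ is small. Let $N=\lfloor(C\delta)^{-1/2}\rfloor$ and $r_k=(N-k)\delta/(2w_k)$ for $0\le k\le N$. Since $w_k\ge1$, we have $r_k-a_kr_{k+1}=\delta/(2w_k)\le\delta/2$ and $C(r_k^2+r_{k+1}^2)\le\delta/2$. Starting from $r_N=0$, \eqref{eq_step} yields $\cB_{r_1}(x_1)\subset R_\eta$. As $w_1\le C$, we have $r_1\ge c\sqrt\delta$.

(ii) If $x+v\in R_\eps$, then $\eps\le|x_0-f(x+v)|\le\eps-a_0\,n\cdot v+C|v|^2$, and $a_0\ge1$.

(iii) Put $r=\frac12\min J$. Since $R_\eta$ is a union of $\eta$-balls, it contains $\cB_r(x'+re)$ for some unit vector $e$. Consider the points $x'+\alpha e+v$ with
\[
 t/4\le\alpha\le t/2,\qquad v\perp e,\qquad |v|\le c\sqrt t,\qquad n\cdot v\ge0 .
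\]
For small $c$, they lie in this ball and in $B_{\sqrt t}(x)$. Their $n$-coordinate relative to $x$ is at least $t/2$, so by (ii) they lie outside $R_\eps$. They fill a volume of at least $c\,t^{(d+1)/2}$.

(iv) Put $r_k=r_0\gamma^{k/2}/w_k$. Then $r_k\le r_0$, $r_k\to0$ and $a_kr_{k+1}=\sqrt\gamma\,r_k$. The $a_k$ are bounded away from zero. So, if $r_0$ is small independently of $\delta$, then \eqref{eq_step} applies to $(r,s)=(r_{k+1},r_k)$ for all $k$. For large $k$, we have $\cB_{r_k}(x_k)\subset\cB_\delta(R_\eps)\subset R_\eta$. Hence $\cB_{r_1}(x)\subset R_\eta$ for every $\eta>\eps$, whereas $x\in\partial R_\eps$.
\end{proof}

\begin{proposition}\label{prop_neutral}
Let $d\le3$, and let $E$ be the set of $\eps\in\inner J$ for which $R_\eps$ is minimal invariant and has a non-contracting boundary orbit. Then $\cH^{(d+1)/4}(E)=0$.
\end{proposition}

\begin{proof}
Put $s=(d+1)/4$. For each $\eps\in E$, choose $x(\eps)$ and $n(\eps)$ as in Lemma~\ref{lem_push}. If $\eps<\eps'$, then $x(\eps')$ is not interior to $R_{\eps'}$, so part (i) gives $\eps'-\eps\le C|x(\eps')-x(\eps)|^2$. Thus $x(\cdot)$ is injective, and its inverse $g$, defined on $Z=x(E)$, satisfies the assumption of Lemma~\ref{lem_bates}.

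For an open set $G\subset\R^d$, the function $V_G(\eta):=\vol(R_\eta\cap G)$ is nondecreasing on $J$. By Vitali's covering lemma, for $\alpha>0$,
\begin{equation}\label{eq_vitali}
 \cH^s\Big\{\eps\in\inner J:\limsup_{\delta\downarrow0}\frac{V_G(\eps+\delta)-V_G(\eps)}{\delta^s}>\alpha\Big\}\le\frac{C\,V_G(\max J)}{\alpha}.
\end{equation}
If $x(\eps)\in G$, then parts (i) and (iii), with $t=c\sqrt\delta$, show that this upper limit is at least $c$. Hence $\cH^s(g(Z\cap G))\le C\vol(G)$. Since $Z\sm Z_*$ is null, we obtain $\cH^s(g(Z\sm Z_*))=0$.

Now let $x=x(\eps)\in Z_*$. For small $t$, there is $x'\in Z$ with $x'=x+\frac32t\,n(\eps)+o(t)$. It lies in $R_{g(x')}$, but not in $R_\eps$ by part (ii). So $\delta:=g(x')-\eps$ is positive, and $\delta=o(t^2)$ by Lemma~\ref{lem_bates}. By part (iii),
\[
 V_{\R^d}(\eps+\delta)-V_{\R^d}(\eps)\ge c\,t^{2s}.
\]
Thus the upper limit in \eqref{eq_vitali} is infinite for $G=\R^d$, and $\cH^s(g(Z_*))=0$.
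\end{proof}

For critical points, the inclusion $R_\eps\subset R_{\eps'}$ is enough to carry over the static argument of \cite{Ferry,Fu}.

\begin{proposition}\label{prop_crit}
Let $E$ be the set of $\eps\in J$ for which $R_\eps$ is minimal invariant and contains a critical point. Then $E$ is finite if $d=1$, and $\cH^{(d-1)/2}(E)=0$ if $d\ge2$.
\end{proposition}

\begin{proof}
For $\eps\in E$, choose a critical point $y(\eps)$ and a convex combination $\sum_it_in_i=0$ of at most $d+1$ of its normals. Let $n(\eps)$ be the normal of largest weight. Let $\eps<\eps'$ belong to $E$, and put $\Delta=y(\eps')-y(\eps)$. The points $y(\eps)-\eps n_i$ lie in $f(R_\eps)\subset f(R_{\eps'})$, so $|\Delta+\eps n_i|\ge\eps'$, that is,
\[
 2\eps\,n_i\cdot\Delta+|\Delta|^2\ge\eps'^2-\eps^2>0 .
\]
Averaging gives $\eps'-\eps\le C|\Delta|^2$. The inequalities $n_i\cdot\Delta\ge-|\Delta|^2/(2\eps)$ and $\sum_it_in_i=0$ also give $|n(\eps)\cdot\Delta|\le C|\Delta|^2$.

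Split $E$ into finitely many pieces, on each of which $y(\cdot)$ varies little and $n(\cdot)$ is within $1/4$ of a fixed unit vector $e$. On such a piece, $|e\cdot\Delta|\le|\Delta|/2$. Hence $\eps'-\eps\le C|\pi\Delta|^2$, where $\pi$ is the orthogonal projection onto $e^\perp$. For $d=1$, each piece has at most one point. For $d\ge2$, apply Lemma~\ref{lem_bates} with $m=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_B}(i)]
By Theorem~\ref{theo_A}, the amplitudes with a non-contracting boundary orbit or a critical point form a closed set, outside which the conclusions hold. This set is covered by the sets $E$ of Propositions~\ref{prop_neutral} and~\ref{prop_crit}, for rational $q$ and countably many $J$. Finally, $(d-1)/2\le(d+1)/4\le1$ for $d\le3$.
\end{proof}

\section{An interval of bifurcations}

Let $d\ge3$. We use a horseshoe to produce a piece of boundary with self-similar ripples. Two parts of it are then made to face each other at a right angle, so that small cavities are enclosed at all scales.

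We need the disc theorem \cite[Chapter~8]{Hirsch}. It says that finitely many orientation-preserving embeddings of disjoint closed boxes into a connected open subset of $\R^k$, $k\ge2$, extend to a compactly supported diffeomorphism of this set, provided that the boxes lie in it and their images are disjoint.

\subsection*{The digits}
Put $m=d-2$, and write points as $(x,z,t)\in\R^m\times\R\times\R$, with $y=(x,z)$ and $x=(x_1,x')$. Let $\ell=1/(100d)$, $Q=[-\ell,\ell]^m$ and $\Omega_j=[-j\ell,j\ell]^{d-1}$. Fix an integer $\nu\ge100$, put $L=5\nu$, and choose disjoint closed intervals $I_0,\dots,I_{2\nu-1},I_*\subset(-\ell,\ell)$ of length $2\ell/L$. Put $e_i=i$ for $0\le i<\nu$ and $e_i=\nu(i-\nu)$ for $\nu\le i<2\nu$. Every integer in $[0,\nu^2)$ is a sum of two of the $e_i$.

We define symbols $a$, cubes $Q_a\subset Q$ and numbers $b_a$ as follows.
\begin{itemize}
\item If $d\ge4$, let $\mu=\nu^{-3}$ and $K=\nu^3$. For $a=(i,j)$ with $0\le i<2\nu$ and $0\le j<\nu$, let $Q_a=I_i\times I_j\times I_0^{m-2}$ and $b_a=\mu(e_i+j\nu^2/2)$.
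\item If $d=3$, let $\mu=1/(100\nu^2)$ and $K=\nu^2$. For $a=(i,0)$ with $0\le i<2\nu$, let $Q_a=I_i$ and $b_a=\mu e_i$.
\end{itemize}
In both cases there is one more symbol $*$, with $Q_*=I_*^m$ and $b_*=-10$. We have $\mu\le10^{-6}$ and $\mu L^2\le1/4$. Moreover,
\begin{equation}\label{eq_digits}
 \begin{gathered}
 \text{for each $k\in\{0,\dots,K-1\}$, there are symbols $a=(i,j)$, $a'=(i',j)$}\\
 \text{with }b_a+b_{a'}=\mu k .
 \end{gathered}
\end{equation}
Let $\varphi_a:Q\to Q_a$ be the homothety of ratio $1/L$. Choose a smooth function $b:\R^m\to[-10,1]$ with $b=b_a$ on $Q_a$ and $b=0$ on $\partial Q$. We also regard $b$ as a function of $y$.

\subsection*{The diffeomorphism}
Put
\[
 Z=[-2\ell,17],\qquad \Pi=[-2\ell,2\ell]^m\times Z,\qquad P=[-4\ell,4\ell]^m\times[-4\ell,18].
\]
Choose disjoint closed intervals $J_a\subset[-\ell,\ell]$ and increasing affine bijections $\zeta_a:J_a\to Z$. There is an orientation-preserving embedding $A:\R^{d-1}\to P$ with
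\[
 A=\varphi_a\times\zeta_a\ \text{ on }Q\times J_a,\qquad A(\Omega_3)\supset\Pi,\qquad A(\{z\ge3\ell\})\subset\Omega_4 .
\]
Indeed, a product of monotone maps that is decreasing in $z$ and $x_1$ achieves the last two properties. By the disc theorem, precomposition with a diffeomorphism supported in $\inner\Omega_3$ achieves the first. We write $T=A^{-1}$.

Put $\hat P=P\times[-10^{-4},10^{-4}]$, and let $o$ be the point with $x=0$, $z=4$, $t=1$. Choose an orientation-preserving embedding $\Phi:\hat P\to[-18,18]^d$ such that
\[
 \Phi=\id\ \text{ for }z\le7,\qquad \Phi(x_1,x',z,t)=(z-15,\,x',\,4+x_1,\,2-t)\ \text{ for }z\ge12,
\]
and such that the part $7\le z\le12$ is mapped into $\{z>3\}\sm\cB_2(o)$. Both formulas are orientation-preserving isometries, so $\Phi$ is obtained by joining the two rigid pieces by a thin band along an arc in this region.

Let $\kappa>0$ be small, depending on the choices made so far. Choose a smooth function $\chi:\R^{d-1}\to[\kappa^2,\mu]$ with $\chi=\mu$ on $\Omega_1$ and $\chi=\kappa^2$ outside $\Omega_2$. Define
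\[
 S(y,t):=\big(A(y),\ \chi(y)(t-1)+\kappa\,b(A(y))\big).
\]
Then $S$ embeds $D=[-20,20]^d$ into $\hat P$. By the disc theorem, $\Phi\circ S|_D$ extends to a $C^\infty$ diffeomorphism $f$ of $\R^d$ that is multiplication by $1/2$ outside a compact set. We use the amplitudes
\[
 \eps=\eps(\sigma):=1-\kappa(1-\mu)\sigma/2,\qquad\sigma\in(0,1),
\]
for which $D$ is forward invariant.

Let $M\subset D$ be minimal invariant. Since $f(D)\subset\{z\ge-4\ell\}$, the set $M$ contains a point with $z\ge1/2$. Its images under $S$ and $f$ coincide and lie in $\Omega_4\times[-10^{-4},10^{-4}]$. Hence $M\supset\Omega_4\times\{0\}$. It follows that $M=M_\eps$ is the only minimal invariant set that meets $D$, and that $M_\eta\supset\cB_{\eta-\eps}(M_\eps)$ for $\eps<\eta<1$.

\begin{proposition}\label{prop_holes}
Let $\tau=\sum_{k=1}^n\mu^kd_k$ with $d_k\in\{0,\dots,K-1\}$, and suppose that $12\mu^n\le\tau-\sigma\le20\mu^n$. Then there is a box $H=\Xi\times[\frac12,\frac32]\subset D$, where $\Xi$ is a cube of side $2\ell L^{-n}$, such that $\partial H\subset M_{\eps(\sigma)}$ and $H\not\subset M_{\eps(\sigma)}$.
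\end{proposition}

\begin{proof}
Put $M'=\cB_\eps(S(M))$. Wherever the maximum exists, let
\[
 u(y):=\max\{t:(y,t)\in M'\}-1,\qquad v:=u/\kappa+\sigma/2 .
\]
Above $\Omega_4$, the sets $M$ and $M'$ coincide, and $u\ge-1$. Let $t_0$ be the maximum of $t$ on $S(M)$. Then $u\le t_0$. Distinguishing whether the preimage of a maximum point lies above $\Omega_2$, we get $t_0\le\max\{\mu t_0,19\kappa^2\}+\kappa$. Thus $t_0\le2\kappa$ and $v\le3$.

\emph{Step 1: lower bounds.} For $y\in\Pi$, we have $Ty\in\Omega_3$ and $(Ty,1+u(Ty))\in M$. Applying $S$ and moving upwards by $\eps$ gives $u(y)\ge\chi(Ty)u(Ty)+\kappa b(y)+\eps-1$. Since $\chi\le\mu$, this implies
\begin{equation}\label{eq_lower}
 v(y)\ge\chi(Ty)\,v(Ty)+b(y)\quad\text{for all }y\in\Pi .
\end{equation}
The first term is at least $-\kappa$ if $Ty\notin\Omega_2$, and $\Omega_2\subset\Pi$. So $\inf_\Pi v\ge\min\{\mu\inf_\Pi v,-\kappa\}-10$, and therefore $v\ge-11$ on $\Pi$. Using \eqref{eq_lower} again, $v\ge-1$ on $\partial Q\times Z$.

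For a word $w=a_1\dots a_n$, put $\varphi_w=\varphi_{a_1}\circ\dots\circ\varphi_{a_n}$ and $b_w=\sum_k\mu^{k-1}b_{a_k}$. Iterating \eqref{eq_lower} yields
\begin{equation}\label{eq_walls}
 v\ge b_w-11\mu^n\ \text{ on }\varphi_w(Q)\times Z,\qquad v\ge b_w-\mu^n\ \text{ on }\varphi_w(\partial Q)\times Z .
\end{equation}

\emph{Step 2: upper bounds.} For an infinite word $\omega=a_1a_2\dots$, let $p_\omega$ be the point of $\bigcap_n\varphi_{a_1\dots a_n}(Q)$, and put $b_\omega=\sum_k\mu^{k-1}b_{a_k}\in[-11,11]$. With $Z'=[-\ell,16]$, we claim that
\begin{equation}\label{eq_upper}
 v(p_\omega,z)\le b_\omega\quad\text{for all }z\in Z'.
\end{equation}
Choose $r\in(0,\ell)$ such that $B_{2r}(p_\omega)\subset Q_{a_1}$ for all $\omega$, and put $\beta=14/r^2$. These numbers do not depend on $\kappa$. Let $E$ be the finite supremum of
\[
 v(x,z)-b_\omega-\beta|x-p_\omega|^2
\]
over all $\omega$ and all $y=(x,z)\in Q\times Z'$. The expression is nonpositive if $|x-p_\omega|\ge r$, so assume that $|x-p_\omega|<r$.

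The point $(y,1+u(y))$ lies in the closed $\eps$-ball about some $(\tilde y,\tilde t)\in S(M)$, where $\tilde y=(\tilde x,\tilde z)$. Hence
\[
 -12\kappa\le u(y)\le\tilde t+\eps-1-|y-\tilde y|^2/2 .
\]
As $\tilde t\le2\kappa$, we have $|y-\tilde y|^2\le28\kappa<r^2$. So $\tilde y\in Q_{a_1}\times Z$, $T\tilde y\in Q\times J_{a_1}\subset Q\times Z'$, and $\tilde t\le\mu u(T\tilde y)+\kappa b_{a_1}$. We use the definition of $E$ for the word $a_2a_3\dots$ and obtain
\begin{align*}
 v(y)&\le\mu v(T\tilde y)+b_{a_1}-|x-\tilde x|^2/(2\kappa)\\
 &\le\mu E+b_\omega+\mu L^2\beta|\tilde x-p_\omega|^2-|x-\tilde x|^2/(2\kappa)\le\mu E+b_\omega+\beta|x-p_\omega|^2 .
\end{align*}
The last inequality holds because $\mu L^2\le1/4$ and $\kappa\le1/\beta$. Thus $E\le\max\{0,\mu E\}$, so $E\le0$, and \eqref{eq_upper} follows.

\emph{Step 3: the cavity.} By \eqref{eq_digits}, there are words $w$ and $w'$ of length $n$ with $b_w+b_{w'}=\tau$ such that $\varphi_w$ and $\varphi_{w'}$ act in the same way on $x'$. Define
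\[
 \Xi:=\{(x_1,x',4+\xi):(x_1,x')\in\varphi_w(Q),\ (\xi,x')\in\varphi_{w'}(Q)\}.
\]
The box $H$ lies in $B_1(o)$, so it is reached only from the two rigid pieces of $\Phi(\hat P)$. Above a point of $\Xi$, the set $M\cap H$ therefore consists of the heights
\[
 \tfrac12\le t\le1+u(x_1,x',4+\xi)\qquad\text{and}\qquad1-u(\xi,x',15+x_1)\le t\le\tfrac32 .
\]
Both intervals are nonempty, and they cover $[\frac12,\frac32]$ exactly when
\[
 v(x_1,x',4+\xi)+v(\xi,x',15+x_1)\ge\sigma .
\]
On $\partial\Xi$, this sum is at least $\tau-12\mu^n\ge\sigma$ by \eqref{eq_walls}. Hence $\partial H\subset M$. At the point of $\Xi$ determined by the words $w{*}{*}\dots$ and $w'{*}{*}\dots$, it is at most $\tau-20\mu^n/(1-\mu)<\sigma$ by \eqref{eq_upper}. Hence $H\not\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_B}(ii) and (iii)]
In the situation of Proposition~\ref{prop_holes}, suppose that $\eps':=\eps+\ell L^{-n}<1$. Then $\partial H\subset M_\eta$ for $\eta\in[\eps,\eps']$, and $H\subset M_{\eps'}$.

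Near an amplitude that is not a bifurcation, the homeomorphisms $h_\eta^{-1}$ move each point of the complement of $\cM_{(f,\eta)}$ continuously within this complement. Such a point cannot cross $\partial H$. So, without a bifurcation in $[\eps,\eps']$, the property $H\subset M_\eta$ would be locally constant on this interval. Hence $[\eps,\eps']$ contains a bifurcation.

Let $\mathcal D$ be the set of all sums $\sum_{k\ge1}\mu^kd_k$ with $d_k\in\{0,\dots,K-1\}$, and let $\sigma_0\in\mathcal D\cap(0,1)$. Take for $\tau$ the $n$-th partial sum of $\sigma_0$, put $\sigma=\tau-12\mu^n$, and let $n\to\infty$. Since the bifurcation set is closed, it contains $\eps(\sigma_0)$.

For $d=3$, the set $\mathcal D$ has Hausdorff dimension $\log\nu^2/\log(100\nu^2)$, which tends to $1$ as $\nu\to\infty$. For $d\ge4$, we have $K=1/\mu$ and $\mathcal D=[0,1]$. In this case, for every $\sigma\in(0,1)$ and all large $n$, some $\tau$ satisfies the assumption of Proposition~\ref{prop_holes}. The complement of $M_{\eps(\sigma)}$ thus has components of arbitrarily small width, and hence infinitely many.
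\end{proof}

\section{Generic systems}\label{sec_generic}

In this section, $f$ is a dissipative diffeomorphism of class at least $C^2$. We omit the index $\theta$ for the unperturbed system. By Lemma~\ref{lem_lagrange}, every predecessor has exactly one normal, and is the predecessor of exactly one point. In particular, \emph{a critical point is not a predecessor}. This allows us to move critical points without affecting the rest of the boundary.

\begin{proposition}\label{prop_regular}
For $2\le r\le\infty$, the robust systems without critical points are $C^r$-dense among the systems given by dissipative $C^r$ diffeomorphisms.
\end{proposition}

\begin{proof}
After a small change of $\eps$, we may assume that $\theta=(f,\eps)$ is robust. Let $Y$ be the compact set of critical points, and let $Y'$ be the compact set of their predecessors.

\emph{Step 1: localisation.} By the remark above, $F(Y)\subset O$ and $F(Y')\subset O\cup Y$. Choose a compact neighbourhood $V$ of $Y$ with $F(V)\subset O$. Then choose a compact neighbourhood $V'$ of $Y'$ with $F(V')\subset O\cup\inner V$. There is a compact set $K\subset O$, meeting the interior of every minimal invariant set, such that for all $\theta'=(g,\eps)$ near $\theta$,
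\[
 F_{\theta'}(V)\subset K,\qquad F_{\theta'}(V')\subset K\cup V,\qquad K\subset O_{\theta'},
\]
and such that $K$ meets every minimal invariant set of $\theta'$. Suppose in addition that $g=f$ outside $V'$. We claim that
\begin{equation}\label{eq_local}
 \cM_{\theta'}\sm V=\cM\sm V .
\end{equation}

The set $\cM\cup V$ is forward invariant for $\theta'$ and contains $K$, so it contains $\cM_{\theta'}$. Conversely, the points that can be reached from $K$ under $F$ are dense in $\cM$. Let $z_n\notin V$ be such a point, with $z_{k+1}\in F(z_k)$. We may assume that $z_0$ is the only one of these points in $K$. Then no $z_k$ with $k<n$ lies in $V$, because its successor would lie in $K$. Hence no $z_k$ with $k<n$ lies in $V'$, because its successor would lie in $K\cup V$. So the sequence is admissible for $\theta'$ as well, and $z_n\in\cM_{\theta'}$. This proves \eqref{eq_local}.

A point $y\in\Sigma_{\theta'}$ does not lie in $K$, so $\dist(y,g(V))>\eps$. By \eqref{eq_local}, each predecessor $x$ of $y$ lies in the \emph{unperturbed} set $\cM$ and minimises $|y-g(\cdot)|$ on it. By Lemma~\ref{lem_lagrange}, $\cM$ has a unique normal $n(x)$ at $x$, and
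\begin{equation}\label{eq_forward}
 y=g(x)+\eps\,p/|p|,\qquad p=Dg(x)^{-T}n(x).
\end{equation}
Moreover, the $C^2$ domain $g^{-1}(B_\eps(y))$ is disjoint from $\cM$ and has $x$ on its boundary. Thus $x$ belongs to one of the sets
\[
 \Gamma_\rho:=\{x\in\partial\cM:\cN(x)=\{n(x)\},\ B_\rho(x+\rho n(x))\cap\cM=\emptyset\},\qquad\rho=1/j<\eps .
\]

\emph{Step 2: a dimension count.} Let $x,\tilde x\in\Gamma_\rho$. The inner $\rho$-ball at each of these points is disjoint from the outer $\rho$-ball at the other, so $|{\pm}(\tilde x-x)+\rho(n(x)+n(\tilde x))|\ge2\rho$. Adding the squares gives $|n(x)-n(\tilde x)|\le|x-\tilde x|/\rho$. Also $|n(x)\cdot(\tilde x-x)|\le|\tilde x-x|^2/(2\rho)$, as $\tilde x$ lies in neither open ball at $x$. Hence the pairs $(x,n(x))$ with $x\in\bigcup_\rho\Gamma_\rho$ are covered by countably many Lipschitz images of subsets of $\R^{d-1}$.

Let $\chi$ be a smooth function supported in $V'$ and equal to $1$ on an open neighbourhood $V''$ of $Y'$. Put $g_\alpha=f+\chi P_\alpha$, where $P_\alpha$, $\alpha\in\R^N$, runs linearly through all polynomial maps of degree at most $2d+1$. Let $\alpha$ be small, and suppose that $(g_\alpha,\eps)$ has a critical point. By Lemma~\ref{lem_closed}, its predecessors lie in $V''$. So there are distinct points $x_1,\dots,x_k\in V''\cap\bigcup_\rho\Gamma_\rho$, with $2\le k\le d+1$, and positive numbers $s_i$ with sum $1$ such that
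\begin{equation}\label{eq_system}
 y_2=y_1,\ \dots,\ y_k=y_1,\qquad\sum_is_ip_i=0 .
\end{equation}
Here $y_i$ and $p_i$ are given by \eqref{eq_forward}.

These are $kd$ equations of class $C^1$ in $\alpha$ and $(x_i,n(x_i),s_i)_i$. By Hermite interpolation, the $1$-jets of $g_\alpha$ at $x_1,\dots,x_k$ vary freely with $\alpha$, so the equations have full rank with respect to $\alpha$. Locally, they therefore determine $kd$ coordinates of $\alpha$ as $C^1$ functions of the other $N-kd$ coordinates and of $(x_i,n(x_i),s_i)_i$. The latter data depend on $k(d-1)+k-1=kd-1$ Lipschitz parameters. So the values of $\alpha$ for which \eqref{eq_system} has a solution are covered by countably many Lipschitz images of subsets of $\R^{N-1}$. They form a null set.

\emph{Step 3: robustness.} Choose a small $\alpha$ such that $(g,\eps)$, $g=g_\alpha$, has no critical points. By Lemma~\ref{lem_cont}, the systems $(g,\eps)$ and $(g,\eps-\delta)$ have equally many minimal invariant sets for small $\delta>0$. Each one of the former contains one of the latter. Any Hausdorff limit of the smaller sets as $\delta\to0$ is invariant, so it equals the larger set by minimality. By Lemma~\ref{lem_closed}, $(g,\eps-\delta)$ has no critical points for small $\delta$. It is robust for all but countably many $\delta$.
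\end{proof}

To remove non-contracting orbits, we use Ilmanen's lemma \cite{Bernard,FZ}: if $\psi_0\le\psi_1$ on $\R^d$, and $\psi_0$ and $-\psi_1$ become convex after adding a multiple of $|x|^2$, then there is a $C^{1,1}$ function $\psi$ with $\psi_0\le\psi\le\psi_1$.

\begin{proposition}\label{prop_contract}
A robust system $\theta=(f,\eps)$ without critical points is a $C^2$-limit of topologically stable systems given by $C^2$ diffeomorphisms.
\end{proposition}

\begin{proof}
Let $W$ and $X$ be as in Proposition~\ref{prop_isotopy}. For $y\notin O$, the $C^2$ domain $G_y=f^{-1}(B_\eps(y))$ is disjoint from $\cM$. Choose $\rho>0$ such that $G_y$ is a union of open $\rho$-balls for all such $y$ in a large ball. Put $Y=\{y:\dist(y,\cM)\ge\rho\}$ and
\[
 \psi_0:=\frac{\rho^2-\dist(\cdot,Y)^2}{2\rho},\qquad\psi_1:=\frac{\dist(\cdot,f(\cM))^2-\eps^2}{2\eps}.
\]
Points of $Y$ have distance at least $\eps+\rho$ from $f(\cM)$, so
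\[
 \psi_0\le\rho-\dist(\cdot,Y)\le\dist(\cdot,f(\cM))-\eps\le\psi_1 .
\]
Ilmanen's lemma gives $\psi\in C^{1,1}$ between $\psi_0$ and $\psi_1$. Then $\psi\le0$ on $\cM$, and $\psi>0$ on the sets $G_y$. For small $\eta>0$, define
\[
 h:=\id-\eta\psi X,\qquad g:=f\circ h,\qquad\theta':=(g,\eps).
\]
Since $|\psi\circ h-\psi|\le C\eta|\psi|$, the diffeomorphism $h$ preserves the sign of $\psi$.

We first show that $\cM_{\theta'}=\cM$. The set $h(\cM)\subset\{\psi\le0\}$ meets no $G_y$, so $F_{\theta'}(\cM)\subset\cM$. Together with Lemma~\ref{lem_cont}, this gives $\cM_{\theta'}\subset\cM$.

Let $y\in\cM_{\theta'}$ and $x=h^{-1}(y)$. Then $x=y-sX(x)$ with $0\le s\le C\eta$. If $y\in W$, then by Proposition~\ref{prop_isotopy}(i), $x$ is at least as close to $g(\cM_{\theta'})$ as $y$ is. If $y\notin W$, then $x$ lies in a fixed compact subset of $O$. In both cases $x\in\cM_{\theta'}$. Hence $h(\cM_{\theta'})\supset\cM_{\theta'}$, and so $F(\cM_{\theta'})\subset\cM_{\theta'}$. As $\cM_{\theta'}$ meets every minimal invariant set of $\theta$, we obtain $\cM_{\theta'}=\cM$. In particular, $\Sigma_{\theta'}=\partial\cM=\Sigma$.

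Now let $(x_k)$ be a boundary orbit of $\theta'$. The point $h(x_{k+1})$ lies in the closure of $G_{x_k}$, so $\psi(h(x_{k+1}))\ge0$. Therefore $\psi(x_{k+1})=0$ and $h(x_{k+1})=x_{k+1}$. Thus $(x_k)$ is also a boundary orbit of $\theta$, with the same normals. We have $\psi\le(|\cdot-f(x_{k+2})|^2-\eps^2)/(2\eps)$ with equality at $x_{k+1}$, so $\nabla\psi(x_{k+1})=n_{k+1}$. By \eqref{eq_adjoint}, the multipliers $a_k'$ of $\theta'$ and $a_k$ of $\theta$ satisfy
\[
 a_k'=a_k\big(1-\eta X(x_{k+1})\cdot n_{k+1}\big)\le(1-c\eta)\,a_k .
\]
If the orbit were non-contracting for $\theta'$, then $w_k\ge(1-c\eta)^{-k}$ for $\theta$. By Lemma~\ref{lem_push}(iv), this contradicts robustness.

So $\theta'$ has neither non-contracting boundary orbits nor critical points. By Theorem~\ref{theo_A}, all systems $C^1$-close to $\theta'$ are topologically stable. Finally, replace $\psi$ by a sufficiently fine mollification. This changes $g$ arbitrarily little in $C^1$, and the new $h$ is smooth with $\|h-\id\|_{C^2}\le C\eta$. Hence the new $g$ tends to $f$ in $C^2$ as $\eta\to0$.
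\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_C}]
(i) Take the union of the interiors of the neighbourhoods $\cU$ of Proposition~\ref{prop_isotopy}. It is dense by Proposition~\ref{prop_regular}. By Proposition~\ref{prop_isotopy}, it has the stated local properties, and Hausdorff continuity near $\lambda_*$ excludes a bifurcation. Conversely, if there is no bifurcation at $\lambda_*$, then $\cM_{\theta_\lambda}=h_\lambda^{-1}(\cM_{\theta_{\lambda_*}})$ is Hausdorff continuous near $\lambda_*$.

(ii) Topological stability is an open property. It is dense for $d\le3$ by Theorem~\ref{theo_B}(i), and for $r=2$ by Propositions~\ref{prop_regular} and~\ref{prop_contract}.
\end{proof}

\end{document}
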